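\documentclass[11pt]{amsart}
\usepackage[left=3cm,right=3cm,top=2cm,bottom=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\colim}{colim}
\newcommand{\FI}{\mathrm{FI}}
\newcommand{\VI}{\mathrm{VI}}
\newcommand{\VIC}{\mathrm{VIC}}
\newcommand{\SI}{\mathrm{SI}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\Q}{\mathscr{Q}}
\newcommand{\Su}{\mathscr{S}}
\newcommand{\Sh}{\overline{\Sigma}}

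\title{A shift theorem and a classification of injective $\VIC$- and $\SI$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be a finite commutative ring. We prove a shift theorem for representations of the categories $\VIC(R)$ and $\SI(R)$ over any field in which $|R|$ is invertible. In characteristic $0$ we use it to classify the injective modules and to show that finitely generated modules have finite injective dimension.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Putman and Sam \cite{PS} studied the categories $\VIC(R)$ and $\SI(R)$ in order to prove representation stability for the homology of congruence subgroups. The first consists of free $R$-modules of finite rank and injections with a chosen complement. The second consists of symplectic $R$-modules and isometries. These categories are to $\mathrm{GL}_n(R)$ and $\mathrm{Sp}_{2n}(R)$ what $\FI$ is to the symmetric groups. For finite $R$ their module categories are locally Noetherian \cite{PS}. When $R$ is a finite field and the coefficients have characteristic $0$, Gan and Watterlond \cite{GW} proved multiplicity stability for $\VIC$-modules, and Miller and Wilson \cite{MW} bounded the syzygies of $\VIC$- and $\SI$-modules.

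For several simpler categories the injective modules are known in characteristic $0$. The case of $\FI$ is due to Sam and Snowden \cite{SS}. Gan and Li \cite{GL} gave an approach by coinduction, which also applies to the category $\VI$ of vector spaces over a finite field and linear injections. Nagpal \cite{Nag} proved a shift theorem for $\VI$ in non-describing characteristic and also classified the injective $\VI$-modules in characteristic $0$. Gan and Ta \cite{GT} extended his shift theorem to $\VI^m$. Pol and Strickland \cite{PoS} studied injectives for families of finite groups and surjections. As far as we know, no shift theorem and no classification of injectives has been given for $\VIC$ or $\SI$, even over a finite field. One obstacle is that torsion free modules need not embed in projective modules, so no shift can make all of them projective.

Zeng \cite{Zeng} met a similar obstacle when classifying the injective $\FI^m$-modules. He shifts only along a subset of the $m$ directions, and accepts that the result is filtered by non-projective modules, each induced from a slice carrying an extra finite group. Embedding these pieces in explicit injectives gives a cogenerating class, and Azumaya's theorem completes the classification. In this paper we carry out this plan for $\VIC(R)$ and $\SI(R)$ over every finite commutative ring. We shift along one isotropic direction of a hyperbolic plane, and our slices are indexed by the possibly degenerate quotients of an object. Two features appear that are absent for $\FI$ and $\VI$. There are torsion free injectives which are not projective. Moreover, the finite group attached to a quotient is in general larger than its automorphism group.

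\subsection{Main results}
Throughout, $R$ is a nonzero finite commutative ring, $\C$ is $\VIC(R)$ or $\SI(R)$, and $k$ is a field in which $|R|$ is invertible. A \emph{$\C$-module} is a covariant functor from $\C$ to $k$-vector spaces.

We regard an object $V$ of $\C$ as a module with a nondegenerate form; for $\VIC(R)$ it is a free module together with its dual. Let $H$ be a hyperbolic plane. The \emph{parabolic shift} of a $\C$-module $M$ is given by the coinvariants
\[
\Sh M(V)=M(V\perp H)_{U(V)},
\]
where $U(V)$ is the unipotent radical of the stabilizer of an isotropic basis vector of $H$. We call $M$ \emph{induced} if it has a decomposition $M(V)=\bigoplus_K L(V,K)$ into finite dimensional spaces, indexed by submodules $K\subseteq V$ of bounded index, such that each morphism carries each summand isomorphically onto the corresponding summand. We call $M$ \emph{semi-induced} if it has a finite filtration with induced factors. The precise definitions are in Sections 2 and 3.

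\begin{theorem}\label{thm:shift}
If $M$ is a finitely generated $\C$-module, then $\Sh^{\,n}M$ is semi-induced for all sufficiently large $n$.
\end{theorem}

The same statement for the ordinary shift $V\mapsto M(V\perp H)$ is false; see Remark \ref{rem:ordinary}.

To describe the injectives we need the following notion. A \emph{datum} $A$ for $\SI(R)$ is a finite $R$-module $N$ with an element $\beta\in\bigwedge^2N$. A datum for $\VIC(R)$ is a pair $N=(N_1,N_2)$ of finite $R$-modules with an element $\beta\in N_1\otimes_RN_2$. Each object of $\C$ defines a datum, with $\beta$ the inverse of its form, and such data are called \emph{nondegenerate}. In Section 4 we attach to each datum a finite group $\Gamma_A$ and prove that there is an exact sequence
\begin{equation}\label{eq:gamma}
1\to\Omega(N)\to\Gamma_A\to\Aut(A)\to1.
\end{equation}
For $\VIC(R)$ one has $\Omega(N)=\Tor_1^R(N_1,N_2)$. For $\SI(R)$, write $N=F/K$ with $F$ free; then $\Omega(N)$ is the kernel of $(K\otimes_RF)/\langle\kappa\otimes\kappa\mid\kappa\in K\rangle\to\bigwedge^2F$. In particular $\Gamma_A=\Aut(A)$ when $R$ is a field.

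A representation $\rho$ of $\Gamma_A$ gives an induced module $I(A,\rho)$, whose value at $V$ contains one copy of $\rho$ for each quotient of $V$ isomorphic to $A$. A representation $\rho$ of $\Aut(V)$ gives a finite dimensional module $E(V,\rho)=\Hom_{\Aut(V)}(k[\C(-,V)],\rho)$.

\begin{theorem}\label{thm:main}
Suppose that $k$ has characteristic $0$.
\begin{enumerate}
\item The indecomposable injective $\C$-modules are, up to isomorphism and without repetition, the modules $E(V,\rho)$ and $I(A,\rho)$. Here $V$ runs over the objects of $\C$, $A$ over the data, and $\rho$ over the irreducible representations of $\Aut(V)$ or $\Gamma_A$ respectively, all up to isomorphism.
\item The module $I(A,\rho)$ is projective if and only if $A$ is nondegenerate. Every finitely generated projective $\C$-module is injective.
\item Every finitely generated $\C$-module has a finite resolution by finitely generated injective modules.
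\end{enumerate}
\end{theorem}

In a locally Noetherian category every injective is a direct sum of indecomposable injectives \cite[Chapter IV]{Gab}, so this describes all injective $\C$-modules. For example, $V\mapsto k[V\setminus0]$ is an injective $\SI(\mathbb F_q)$-module which is not projective.

Besides Zeng's plan, we borrow the use of unipotent coinvariants from Nagpal \cite{Nag}, and Lemma \ref{lem:tf} is modelled on the averaging identity in \cite[Section 4]{Nag}. The proofs in \cite{Nag,Zeng} proceed by induction through a derivative functor. That step is replaced here by Lemma \ref{lem:extract}, which uses the opposite unipotent group. The coinduced module in Section 5 is related to the coinduction of \cite{GL} and to the Schwartz spaces of \cite{HS}. Degenerate forms were used to study classical groups in \cite{DV}, and modules with an element of $\bigwedge^2$ appear in \cite{LST}.

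\section{Preliminaries}

This section sets up a common language for the two categories and introduces the shift functor and the slices.

\subsection{Some notations}
For $\SI(R)$ let $\Lambda=R$, with the trivial involution. For $\VIC(R)$ let $\Lambda=R\times R$, with the involution $\lambda\mapsto\bar\lambda$ exchanging the factors. In both cases the fixed ring is $R$. An object of $\C$ is a free $\Lambda$-module $V$ of finite rank with a nondegenerate form $\omega$, linear in the first variable and satisfying $\omega(w,v)=-\overline{\omega(v,w)}$. For $\SI(R)$ we require $\omega$ to be alternating. Morphisms are the linear maps preserving $\omega$.

For $\Lambda=R\times R$ such an object is $V_1\oplus V_2$, where $V_1$ and $V_2$ are free $R$-modules in perfect duality and
\[
\omega\big((a_1,a_2),(b_1,b_2)\big)=\big(\langle a_1,b_2\rangle,-\langle b_1,a_2\rangle\big).
\]
A morphism amounts to an injection $V_1\to V_1'$ with a left inverse, so we do recover $\VIC(R)$.

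We use the following standard facts. The orthogonal complement of a free nondegenerate submodule is again an object, and objects of equal rank are isomorphic. Thus every morphism is isomorphic to an inclusion $V\to V\perp W$, and $\Aut(V')$ is transitive on the morphisms $V\to V'$. We write $\dagger$ for adjoints. For a morphism $\varphi\colon V\to V'$, the map $\varphi^\dagger\colon V'\to V$ is the orthogonal projection. By \cite[Theorems D and E]{PS}, submodules of finitely generated $\C$-modules are finitely generated. Finite direct sums of the modules $k[\C(V,-)]$ are called \emph{free}.

Let $H=\Lambda x\oplus\Lambda y$, with $x,y$ isotropic and $\omega(x,y)=1$. Every object embeds in some $H^r$. We write $x_i,y_i$ for the basis of $H^r$, and $X$ and $Y$ for the spans of the $x_i$ and of the $y_i$.

\begin{lemma}\label{lem:pigeon}
Fix a finite $\Lambda$-module $N$ and an object $W$. If $V$ has sufficiently large rank, the kernel of every linear map $f\colon V\to N$ contains an isometric copy of $W$.
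\end{lemma}

\begin{proof}
Suppose $V\supseteq H^r$ with $r>2|N|^2$. Three of the pairs $(f(x_i),f(y_i))$ coincide, say the first three. Then $x_1-x_2$ and $y_1-y_3$ span a copy of $H$ in $\ker f$. Repeat in its orthogonal complement.
\end{proof}

Let $U_r(V)$ be the group of isometries of $V\perp H^r$ which fix $X$ pointwise and induce the identity on $X^\perp/X=V$. For $u\in U_r(V)$ there are unique $v_1,\dots,v_r\in V$, the \emph{vectors of $u$}, such that
\[
u(y_i)\equiv y_i+v_i \pmod X,\qquad u(w)=w-\sum_i\omega(w,v_i)x_i\quad(w\in V).
\]
The group $U(V)=U_1(V)$ consists of the Eichler transformations $u_{v,c}$, where $u_{v,c}(y)=y+v+cx$ and $\bar c-c=\omega(v,v)$. Such a $c$ exists for every $v$. Hence taking vectors is a surjective homomorphism $U_r(V)\to V^r$, and its kernel fixes $V$ pointwise. The order of $U(V)$ is $|V||R|$, which is invertible in $k$. For a morphism $\varphi\colon V\to V'$ we have
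\begin{equation}\label{eq:nat}
(\varphi\perp1)\,u_{v,c}=u_{\varphi v,c}\,(\varphi\perp1).
\end{equation}

\subsection{Torsion and the shift functor}
An element of a $\C$-module $M$ is \emph{torsion} if some morphism kills it. The torsion elements form a submodule $M_T$, and $M_F=M/M_T$ is \emph{torsion free}, that is, all morphisms act on it injectively. A finitely generated torsion module vanishes in large rank.

By \eqref{eq:nat}, the formula $\Sh M(V)=M(V\perp H)_{U(V)}$ defines a $\C$-module. The functor $\Sh$ is exact, and the inclusions $V\to V\perp H$ give a natural map $\iota\colon M\to\Sh M$.

\begin{lemma}\label{lem:tf}
Let $M$ be torsion free. Then:
\begin{enumerate}
\item $\iota\colon M\to\Sh M$ is injective;
\item $\Sh M$ is torsion free.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $k$ is algebraically closed. For a finite group $G$ of order invertible in $k$, let $e_G$ be the averaging idempotent. A vector $m$ vanishes in the $G$-coinvariants exactly when $e_Gm=0$. If $G$ is abelian and every character of $G$ is trivial on some subgroup $G'$ with $e_{G'}m=0$, then all isotypic components of $m$ vanish, so $m=0$.

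(1): Let $m\in M(V)$ satisfy $e_{U(V)}m=0$ in $M(V\perp H)$. View $m$ in $M(V\perp H^r)$ with $r>|V|$. The kernel of $U_r(V)\to V^r$ fixes $m$, so $V^r$ acts on the span of the $U_r(V)$-orbit of $m$. For $i\ne j$, embed $H$ in $H^r$ by $x\mapsto x_i-x_j$ and $y\mapsto y_i$. This embeds $U(V)$ in $U_r(V)$. Its image $G_{ij}$ in $V^r$ consists of the tuples with entries $v$ and $-v$ in positions $i$ and $j$, and $0$ elsewhere. Thus $e_{G_{ij}}m=0$. Every character $(\chi_1,\dots,\chi_r)$ of $V^r$ has two equal entries, so it is trivial on some $G_{ij}$. Hence $m$ vanishes in $M(V\perp H^r)$, and therefore in $M(V)$.

(2): Let $m\in M(V\perp H)$ be $U(V)$-invariant, and suppose that its class vanishes in $\Sh M(V\perp W)$. Since $U(V\perp W)=U(W)U(V)$, we get $e_{U(W)}m=0$. View $m$ in $M(V\perp W'\perp H)$ with $W'$ of large rank. The kernel of $U(W')\to W'$ lies in $U(V)$ and so fixes $m$. Therefore $W'$ acts on the span of the $U(W')$-orbit of $m$, and $e_{W_1}m=0$ for every isometric copy $W_1\subseteq W'$ of $W$. A character $\chi$ of $W'$ is trivial on the kernel of the $\Lambda$-linear map
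\[
W'\to\Hom_{\mathbb Z}(\Lambda,k^\times),\qquad w\mapsto\big(\lambda\mapsto\chi(\lambda w)\big).
\]
By Lemma \ref{lem:pigeon} this kernel contains such a $W_1$. Hence $m=0$.
\end{proof}

\subsection{Slices and local systems}
Let $\Q$ be the category of pairs $(V,K)$, where $K$ is any $\Lambda$-submodule of an object $V$. A morphism $(V,K)\to(V',K')$ is a morphism $\varphi\colon V\to V'$ with $K'=\varphi(K)\oplus\varphi(V)^\perp$. It induces an isomorphism $V/K\cong V'/K'$. We call $|V/K|$ the \emph{size} of $(V,K)$.

For a finite $\Lambda$-module $N$, let $\Su_N$ be the category of pairs $(V,f)$ with $f\colon V\to N$ a linear surjection. A morphism $(V,f)\to(V',f')$ is a morphism $\varphi$ with $f'=f\varphi^\dagger$. Taking kernels gives a functor $\Su_N\to\Q$. For an object $a$ of $\Q$ or $\Su_N$, we write $a\perp W$ for the target of the morphism out of $a$ given by the inclusion $V\to V\perp W$.

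The fundamental group $\pi_1$ of a category at an object is its automorphism group in the groupoid obtained by inverting all morphisms. We call an automorphism \emph{null} if it becomes the identity in this groupoid. If $\sigma\varphi=\varphi$ for some morphism $\varphi$, then $\sigma$ is null. Also, $\sigma$ is null if and only if $\sigma\perp1$ is.

A \emph{local system} is a functor to finite dimensional $k$-vector spaces which sends all morphisms to isomorphisms. On a connected category, this is the same as a finite dimensional representation of $\pi_1$. Null automorphisms act trivially on local systems.

\begin{lemma}\label{lem:cat}
The following hold in $\Q$ and in $\Su_N$.
\begin{enumerate}
\item Two parallel morphisms differ by an automorphism of the target.
\item Every object in the connected component of $a$ maps to $a\perp H^n$ for large $n$.
\item Every element of $\pi_1$ at $a$ is represented by an automorphism of some $a\perp H^n$.
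\end{enumerate}
\end{lemma}

\begin{proof}
(1): Choose an isometry $\sigma$ with $\sigma\varphi_1=\varphi_2$. The submodule or surjection on the target is determined by either $\varphi_i$, so $\sigma$ preserves it.

(2): Suppose that $b$ maps to $a\perp H^n$. Then so does every object mapping to $b$. Moreover $b\perp W$ maps to $a\perp H^{n+s}$ whenever $W$ embeds in $H^s$. Now follow a zigzag starting at $a$.

(3): Map the finitely many objects of a loop to one $a\perp H^n$, using the inclusion for $a$, and apply (1) to each arrow of the loop.
\end{proof}

\begin{lemma}\label{lem:null}
Let $(V,f)\in\Su_N$ and $K=\ker f$. If all vectors of $u\in U_r(V)$ lie in $K$, then $u$ is a null automorphism of $(V,f)\perp H^r$, and hence also of $(V,K)\perp H^r$.
\end{lemma}

\begin{proof}
These elements form a group of automorphisms of $(V,f)\perp H^r$, and we may assume $r\geqslant2$. Those with zero vectors fix $V$ pointwise and are null. So we get a homomorphism $\theta\colon K^r\to\pi_1$.

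For $i\neq j$, let $\gamma$ be the isometry of $H^r$ which preserves $X$, satisfies $\gamma^{-1}(y_j)=y_j+y_i$, and fixes the other $y_l$. It is null, and conjugation by $\gamma$ replaces $v_j$ by $v_j+v_i$. Apply this to the tuple whose only nonzero entry is $v$ in position $i$. It follows that $\theta$ kills the tuple whose only nonzero entry is $v$ in position $j$. Thus $\theta$ is trivial.
\end{proof}

\section{Induced modules and semi-induced modules}

In this section we prove the shift theorem. Let $L$ be a functor from $\Q$ to finite dimensional vector spaces. \textbf{We always assume that such a functor vanishes on objects of sufficiently large size.} Define a $\C$-module by
\[
I(L)(V)=\bigoplus_{K\subseteq V}L(V,K).
\]
We call $L(V,K)$ the \emph{slice} at $K$, and we write $m=\sum_Km_K$ for the decomposition of an element into slices.

\begin{definition}
A $\C$-module is \emph{induced} if it is isomorphic to $I(L)$ for a local system $L$. It is \emph{induced of size $d$} if $L$ is supported on objects of size $d$. It is \emph{semi-induced} if it has a finite filtration with induced factors.
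\end{definition}

Induced modules are torsion free, and each is a finite direct sum of induced modules of a single size. Free modules are induced: for $k[\C(V,-)]$, the slice at $(V',K)$ is spanned by the morphisms $\varphi\colon V\to V'$ with $\varphi(V)^\perp=K$. Our class is larger than the class of induced modules in \cite{MW}, which involves only nondegenerate quotients.

\begin{lemma}\label{lem:weak}
Suppose that $L$ sends all morphisms to surjections. Then $I(L)$ is finitely generated, and $I(L)_F$ is induced.
\end{lemma}

\begin{proof}
Let $(V,K)$ have bounded size and large rank. By Lemma \ref{lem:pigeon}, $K$ contains a copy of $H$, so $(V,K)\cong b\perp H$ for some $b$. Therefore $I(L)$ is generated by its values in bounded rank, which are finite dimensional.

A morphism sends distinct slices to distinct slices. Hence $I(L)_T=I(L_0)$ for a subfunctor $L_0$ of $L$. All morphisms act on $L/L_0$ both injectively and surjectively.
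\end{proof}

\begin{lemma}\label{lem:shiftind}
Let $I(L)$ be induced of size $d$. Then $\Sh I(L)$ is the direct sum of $\iota(I(L))$ and induced modules of size less than $d$. The resulting retraction $\tau\colon\Sh I(L)\to I(L)$ of $\iota$ kills the image of $L(V\perp H,K)$ whenever $x\notin K$.
\end{lemma}

\begin{proof}
For $K\subseteq V\perp H$ put $K^\flat=V\cap(K+\Lambda x)$. This submodule depends only on the $U(V)$-orbit of $K$, and $(K\oplus W)^\flat=K^\flat\oplus W$ inside $V\perp W$. Consequently $\Sh I(L)=I(L')$, where
\[
L'(V,K_0)=\Big(\bigoplus_{K^\flat=K_0}L(V\perp H,K)\Big)_{U(V)}.
\]

We claim that $L'(V,K_0)\to L'(V\perp W,K_0\oplus W)$ is surjective. Let $K_1\subseteq V\perp W\perp H$ satisfy $K_1^\flat=K_0\oplus W$, and let $f$ be the quotient map by $K_1$. Then $f(W)\subseteq\Lambda f(x)$. As $W$ is free and nondegenerate, there is $v\in W$ such that $f(w)=\omega(w,v)f(x)$ for all $w\in W$. The map $fu_{v,c}$ vanishes on $W$. Hence $u_{v,c}^{-1}K_1=K\oplus W$ for some $K\subseteq V\perp H$ with $K^\flat=K_0$. So the slice at $K_1$ has the same image in the coinvariants as $L(V\perp H,K)$, which proves the claim. The map is also injective by Lemma \ref{lem:tf}(2). Thus $L'$ is a local system.

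Let $K$ have index $d$ in $V\perp H$. Since $V/K^\flat$ embeds in $(V\perp H)/(K+\Lambda x)$, we have $|V/K^\flat|\leqslant d$. Equality holds only if $x\in K$ and $V+K=V\perp H$. In that case $K$ contains $y+v$ for some $v\in V$. Then $K$ contains $u_{v,c}(K^\flat\oplus H)$, and the two are equal because they have the same index. It follows that $\iota$ maps $I(L)$ onto the size $d$ summand of $I(L')$. It is injective by Lemma \ref{lem:tf}(1).
\end{proof}

In particular $\Sh$ preserves semi-induced modules. The next lemma is the main step: shifting separates the slices of an arbitrary submodule.

\begin{lemma}\label{lem:extract}
Let $I(L)$ be induced of size $d$, let $M'\subseteq I(L)$ be a submodule, and put $M'^+=\tau(\Sh M')$. Then $M'\subseteq M'^+$, and for all $m\in M'(V)$ and $v\in V$ we have
\[
\theta_v(m):=\sum_{K\ni v}m_K\in M'^+(V).
\]
\end{lemma}

\begin{proof}
The inclusion follows from $\tau\iota=1$. Let $u$ be an Eichler transformation of $V\perp H$ with vector $v$, formed with respect to the hyperbolic basis $(y,-x)$ in place of $(x,y)$. Then $u^{-1}(x)\equiv x+v\pmod{\Lambda y}$. View $m$ in $M'(V\perp H)$, and apply $\tau$ to the class of $um$.

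The term $um_K$ lies in the slice at $u(K\oplus H)$. If $v\notin K$, then $x\notin u(K\oplus H)$, so $\tau$ kills this term. If $v\in K$, then $um_K=m_K$ by Lemma \ref{lem:null}, and $\tau$ sends this term to $m_K$. Hence $\tau$ sends the class of $um$ to $\theta_v(m)$.
\end{proof}

We can now prove the first main theorem.

\begin{proof}[A proof of Theorem \ref{thm:shift}]
Call $M$ \emph{good} if $\Sh^{\,n}M$ is semi-induced for some $n$, and hence for all larger $n$. Good modules are closed under extensions, and $M$ is good whenever $\Sh M$ is. Finitely generated torsion modules are good, because a large shift of them is zero. A finitely generated module is a quotient of a free module. So it suffices to show that $M=I(L)/M'$ is good whenever $I(L)$ is induced of size $d$. We use induction on $d$.

Put $M'_0=M'$ and $M'_{n+1}=(M'_n)^+$. This is an ascending chain in $I(L)$, so $M'_n=M'_{n+1}$ for some $n$ by the Noetherian property. By Lemma \ref{lem:extract}, $M'_n(V)$ is stable under all the operators $\theta_v$. If $K$ has index $d$, then $\prod_{v\in K}\theta_v$ is the projection onto the slice at $K$, since no other submodule of index $d$ contains $K$. Hence $M'_n=I(L'')$ for a subfunctor $L''$ of $L$.

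Define $\tau_j\colon\Sh^{\,j}I(L)\to I(L)$ by $\tau_0=1$ and $\tau_{j+1}=\tau\circ\Sh\tau_j$. By Lemma \ref{lem:shiftind}, $\tau_n$ is a split surjection whose kernel is a finite direct sum of induced modules of size less than $d$. Since $\Sh$ is exact, $\tau_n(\Sh^{\,n}M')=M'_n$. We obtain an exact sequence
\[
\ker\tau_n\to\Sh^{\,n}M\to I(L/L'')\to0.
\]
The image of $\ker\tau_n$ is good by the induction hypothesis; it is zero if $d=1$. By Lemma \ref{lem:weak}, $I(L/L'')$ is an extension of an induced module by a finitely generated torsion module, so it is good as well. Thus $\Sh^{\,n}M$ is good, and so is $M$.
\end{proof}

\begin{corollary}\label{cor:embed}
Every finitely generated torsion free $\C$-module embeds in a semi-induced module.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:tf}, all the maps $M\to\Sh M\to\Sh^{\,2}M\to\cdots$ are injective.
\end{proof}

\section{Monodromy groups}

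In this section we determine all local systems on $\Q$, by computing its connected components and their fundamental groups.

For $\Lambda$-modules $N$ and $N'$, let $N\odot N'$ be the quotient of $N\otimes_RN'$ by the relations $\lambda a\odot b=a\odot\bar\lambda b$. For a submodule $K\subseteq F$ put
\[
K\wedge F=(K\odot F)\big/\textstyle\sum_{\kappa\in K}R(\kappa\odot\kappa),\qquad T(F)=F\wedge F.
\]
We write $a\wedge b$ for the class of $a\odot b$, and $[s]$ for the class of a tensor $s$. Then $T(N)=\bigwedge^2N$ for $\SI(R)$, and $T(N)=N_1\otimes_RN_2$ for $\VIC(R)$. So a datum is a pair $A=(N,\beta)$, where $N$ is a finite $\Lambda$-module and $\beta\in T(N)$. The natural maps give an exact sequence
\begin{equation}\label{eq:rightexact}
K\wedge F\xrightarrow{\ \partial\ }T(F)\to T(F/K)\to0.
\end{equation}

For an object $V$ and any module $N$, we identify $N\odot V$ with $\Hom_\Lambda(V,N)$ by letting $a\odot b$ be the map $\omega(-,b)a$. The map $T(V)\to V\odot V=\End(V)$ given by $a\wedge b\mapsto a\odot b-b\odot a$ is injective, and the identity lies in its image. Let $\beta_V$ be the preimage of the identity. Then $\beta_H=x\wedge y$ and $\beta_{V\perp W}=\beta_V+\beta_W$. If $\beta_V=\sum a_i\wedge b_i$, then every linear map $h\colon V\to N$ satisfies
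\begin{equation}\label{eq:h}
h=\sum_i\big(h(a_i)\odot b_i-h(b_i)\odot a_i\big).
\end{equation}
For a linear map $p\colon V'\to V$, the image of $p_*\beta_{V'}$ in $\End(V)$ is $pp^\dagger$. Therefore
\begin{equation}\label{eq:coiso}
p_*\beta_{V'}=\beta_V\quad\Longleftrightarrow\quad p=\varphi^\dagger\text{ for a morphism }\varphi\colon V\to V'.
\end{equation}

\begin{proposition}\label{prop:pi0}
The rule $(V,f)\mapsto f_*\beta_V$ is a bijection from the set of components of $\Su_N$ to $T(N)$. Consequently, the components of $\Q$ correspond to the isomorphism classes of data.
\end{proposition}

\begin{proof}
The rule is constant on components by \eqref{eq:coiso}. Given $\beta=\sum_{i=1}^ra_i\wedge b_i$, map $H^r$ to $N$ by $x_i\mapsto a_i$ and $y_i\mapsto b_i$. Adding planes with $x\mapsto0$ and $y$ mapping to generators of $N$ makes the map surjective. So every $\beta$ occurs.

Suppose that $f_*\beta_V=f'_*\beta_{V'}$, and let $\widehat N=V\times_NV'$. Lift $\beta_{V'}$ to $\widehat\beta\in T(\widehat N)$. By \eqref{eq:rightexact}, the image of $\widehat\beta$ in $T(V)$ differs from $\beta_V$ by a sum of terms $\kappa\wedge v$ with $\kappa\in\ker f$. Such a term lifts to an element $(\kappa,0)\wedge(v,v')$, which maps to zero in $T(V')$. So we may choose $\widehat\beta$ mapping to both $\beta_V$ and $\beta_{V'}$. By the first paragraph there is a surjection $V''\to\widehat N$ carrying $\beta_{V''}$ to $\widehat\beta$. By \eqref{eq:coiso}, both $(V,f)$ and $(V',f')$ map to $V''$ with its induced surjection onto $N$.
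\end{proof}

For a datum $A=(N,\beta)$, let $\Su_A\subseteq\Su_N$ and $\Q_A\subseteq\Q$ be the corresponding components.

\begin{definition}
The \emph{monodromy group} of $A$ is $\Gamma_A=\pi_1(\Q_A)$. For a finite dimensional representation $\rho$ of $\Gamma_A$ we put $I(A,\rho)=I(L)$, where $L$ is the local system given by $\rho$ on $\Q_A$ and by zero elsewhere. If $N=F/K$ with $F$ free of finite rank, we put $\Omega(N)=\ker(\partial\colon K\wedge F\to T(F))$.
\end{definition}

For any modules $K\subseteq F$ and $F'$, there are decompositions
\begin{equation}\label{eq:stab}
\begin{aligned}
(K\oplus F')\wedge(F\oplus F')&=(K\wedge F)\oplus(F'\odot F)\oplus T(F'),\\
T(F\oplus F')&=T(F)\oplus(F'\odot F)\oplus T(F'),
\end{aligned}
\end{equation}
and $\partial$ is the identity on the last two summands. Any two free presentations of $N$ become isomorphic after adding free summands mapping to zero. Hence $\Omega(N)$ does not depend on the presentation. The same formulas show that $\Omega(N)=0$ when $N$ is projective. For $\VIC(R)$, the group $\Omega(N)$ is the middle homology of
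\[
K_1\otimes K_2\to(K_1\otimes F_2)\oplus(F_1\otimes K_2)\to F_1\otimes F_2,
\]
which is $\Tor_1^R(N_1,N_2)$.

\begin{theorem}\label{thm:pi1}
There is an isomorphism $\pi_1(\Su_A)\cong\Omega(N)$. Hence $\Gamma_A$ is finite and fits into the exact sequence \eqref{eq:gamma}.
\end{theorem}

\begin{proof}
The functor $\Su_A\to\Q_A$ is a connected Galois covering with group $\Aut(A)$, so the second statement follows from the first. Fix a base point $(F,f_0)\in\Su_A$ and put $K=\ker f_0$.

\emph{Step 1: a homomorphism $t\colon\pi_1(\Su_A)\to\Omega(N)$.} Let $g,g'\colon V\to F$ be linear maps such that $h=g'-g$ takes values in $K$. Let $\delta(g,g')\in K\wedge F$ be the image of $\beta_V$ under the map
\[
T(V)\to K\wedge F,\qquad a\wedge b\mapsto h(a)\wedge g'(b)-h(b)\wedge g(a).
\]
This map is well defined because $h(a)\wedge h(a)=0$. Expanding, and using $\kappa\wedge\kappa'=-\kappa'\wedge\kappa$ for $\kappa,\kappa'\in K$, gives
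\[
\partial\delta(g,g')=g'_*\beta_V-g_*\beta_V,\qquad\delta(g,g')+\delta(g',g'')=\delta(g,g'').
\]
By \eqref{eq:coiso}, we also have $\delta(g\varphi^\dagger,g'\varphi^\dagger)=\delta(g,g')$ for every morphism $\varphi$ out of $V$.

For each object $b=(V,f)$ choose a lift $g_b\colon V\to F$ of $f$, taking the identity at the base point. For $\varphi\colon b\to b'$ put $t(\varphi)=\delta(g_b\varphi^\dagger,g_{b'})$. The identities above show that $t$ is additive under composition, so it defines a homomorphism $\pi_1(\Su_A)\to K\wedge F$. For an automorphism $\sigma$ of $(V,f)$ they give $t(\sigma)=\delta(g,g\sigma)$, where $g$ is any lift of $f$. This lies in $\ker\partial$. By Lemma \ref{lem:cat}(3), the homomorphism takes values in $\Omega(N)$.

\emph{Step 2: surjectivity.} Let $\sum_{i=1}^r\kappa_i\wedge v_i\in\Omega(N)$. Define $g,g'\colon F\perp H^r\to F$ to be the identity on $F$, with
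\[
g(x_i)=0,\qquad g'(x_i)=\kappa_i,\qquad g(y_i)=g'(y_i)=v_i.
\]
Both maps carry $\beta_{F\perp H^r}$ to $\beta_F$, and $f_0g=f_0g'$. By \eqref{eq:coiso} their adjoints are two parallel morphisms out of $(F,f_0)$. The values of $t$ on them differ by $\delta(g,g')=\sum\kappa_i\wedge v_i$.

\emph{Step 3: injectivity.} This is a form of Whitehead's lemma. Let $\sigma$ be an automorphism of $(V,f)=(F,f_0)\perp H^n$ with $t(\sigma)=0$. We must show that $\sigma$ is null. Put $K'=\ker f=K\oplus H^n$ and $h=\sigma-1\colon V\to K'$.

Form the element $\delta(1,\sigma)\in K'\wedge V$, using the presentation $V\to N$. It lies in $\ker\partial$ and projects to $t(\sigma)$, so it vanishes by \eqref{eq:stab}. By \eqref{eq:h}, it is the class of $h+\sum h(a_i)\odot h(b_i)\in K'\odot V$. Hence $h$ is the image of a tensor $s\in K'\odot K'$ with
\[
[s]+h_*\beta_V=0\quad\text{in }T(K').
\]

Choose a surjection $P\colon X\to K'$, where $X\subseteq H^r$ and $r$ is large, and lift $s$ to $S=\sum\xi_j\odot\eta_j\in X\odot X$. Define $\alpha\colon V\to X$ by $\alpha(w)=\sum\omega(w,P\eta_j)\xi_j$. Then $P\alpha=h$, so $[S]+\alpha_*\beta_V$ maps to zero in $T(K')$. By \eqref{eq:rightexact} it is a sum of terms $\xi\wedge\eta$ with $P\eta=0$. Subtracting the corresponding tensors $\xi\odot\eta$ from $S$ does not change $\alpha$. We may therefore assume that
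\[
[S]+\alpha_*\beta_V=0\quad\text{in }T(X).
\]

Put $V'=V\perp H^r$. Define $P'\colon X\to V'$ and $\alpha'\colon V'\to X$ by
\[
P'\xi=P\xi+\xi,\qquad\alpha'(w)=\sum\omega(w,P'\eta_j)\xi_j.
\]
The map $\alpha'$ extends $\alpha$ and vanishes on $X$, so $\alpha'_*\beta_{V'}=\alpha_*\beta_V$. Let $h'=P'\alpha'=(P'\odot P')S$ and $\sigma'=1+h'$. By \eqref{eq:h},
\[
\sigma'_*\beta_{V'}-\beta_{V'}=[h']+h'_*\beta_{V'}=P'_*\big([S]+\alpha_*\beta_V\big)=0.
\]
Thus $\sigma'$ is an isometry. It is an automorphism of $(V,f)\perp H^r$, since $h'$ takes values in $K'\oplus X$.

The submodule $W=P'X\oplus Y$ is free and nondegenerate, because $\omega(P'x_i,y_j)=\delta_{ij}$ and $Y$ is isotropic. It lies in $K'\oplus H^r$, so the inclusion $W^\perp\to V'$ is a morphism of $\Su_A$ with target $(V,f)\perp H^r$. As $\sigma'$ fixes $W^\perp$ pointwise, $\sigma'$ is null.

On the other hand, $\sigma'$ fixes $X$ pointwise and induces $\sigma$ on $X^\perp/X$. Hence $\sigma'=(\sigma\perp1)u$ with $u\in U_r(V)$. Since $u$ is an automorphism of $(V,f)\perp H^r$, its vectors lie in $K'$, and it is null by Lemma \ref{lem:null}. Therefore $\sigma$ is null.
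\end{proof}

The group $\Omega(N)$ can be nonzero. For $\SI(\mathbb Z/4)$ and $A=(\mathbb Z/2,0)$, one finds $\Aut(A)=1$ and $\Gamma_A=\mathbb Z/2$.

\section{A classification of indecomposable injective modules}

\textbf{From now on $k$ has characteristic $0$.} We first show that induced modules are injective. Together with the shift theorem, this gives a class of injectives which cogenerates the finitely generated modules.

\begin{lemma}\label{lem:localinj}
If $L$ is a local system on $\Su_N$, then $\Hom(-,L)$ is exact on the category of all functors from $\Su_N$ to vector spaces.
\end{lemma}

\begin{proof}
We may work on the component of one object $a$. Put $a_n=a\perp H^n$. By Lemma \ref{lem:cat}(1) and (2), every functor $G$ satisfies
\[
\colim G=\varinjlim_nG(a_n)_{\Aut(a_n)}.
\]
This is exact in $G$, since the groups $\Aut(a_n)$ are finite. Finally $\Hom(G,L)$ is the linear dual of $\colim(G\otimes L^\vee)$, where $L^\vee$ is the dual local system.
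\end{proof}

\begin{theorem}\label{thm:inj}
Every induced $\C$-module is injective.
\end{theorem}

\begin{proof}
It suffices to treat $I(A,\rho)$ with $A=(N,\beta)$. Let $L$ be the pullback of its local system to $\Su_N$, and put
\[
\widehat I(V)=\bigoplus_{f\colon V\twoheadrightarrow N}L(V,f).
\]
Then $I(A,\rho)$ is isomorphic to the module of $\Aut(N)$-invariants of $\widehat I$, which is a direct summand. So it is enough to prove that $\widehat I$ is injective.

Let $C$ be the right Kan extension of $L$ along $\Su_N\to\C$. An element of $C(V)$ is a family $\Phi(\varphi,f)\in L(V',f)$, indexed by the morphisms $\varphi\colon V\to V'$ and the surjections $f\colon V'\to N$, such that
\begin{equation}\label{eq:compat}
L(\psi)\Phi(\varphi,f)=\Phi(\psi\varphi,f\psi^\dagger)
\end{equation}
for all morphisms $\psi$ out of $V'$. Morphisms of $\C$ act by precomposition in $\varphi$. By adjunction and Lemma \ref{lem:localinj}, $C$ is injective. We show that $\widehat I$ is a retract of $C$.

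Put $\Delta(\varphi,f)=f(\varphi(V)^\perp)\subseteq N$. For $z\in N$, let $C_z(V)$ consist of the families which vanish whenever $z\in\Delta(\varphi,f)$. Sending $m\in\widehat I(V)$ to the family of $f$-components of $\varphi_*m$ defines a map of modules $\widehat I\to C$. It identifies $\widehat I(V)$ with $\bigcap_{z\neq0}C_z(V)$. Indeed, if $\Delta(\varphi,f)=0$, then \eqref{eq:compat} gives $\Phi(\varphi,f)=L(\varphi)\Phi(1,f\varphi)$.

For $z\in N$ we define an endomorphism $D_z$ of $C$. Given $(\varphi,f)$, let $i\colon V'\to V'\perp H$ be the inclusion. Choose $u\in U(V')$ whose vector $v$ satisfies $f(v)=z$, and put
\[
(D_z\Phi)(\varphi,f)=L(i)^{-1}\,\Phi(ui\varphi,\,fi^\dagger).
\]
Another choice has the form $u'u$, where the vector of $u'$ lies in $\ker f$. By Lemma \ref{lem:null} and \eqref{eq:compat}, it gives the same value. By \eqref{eq:nat}, the family $D_z\Phi$ satisfies \eqref{eq:compat}. Moreover $D_z$ commutes with precomposition in $\varphi$, so it is a map of $\C$-modules.

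These operators have two properties. First, suppose that $z\in\Delta(\varphi,f)$. Then we can choose $v\in\varphi(V)^\perp$, so that $ui\varphi=i\varphi$ and $(D_z\Phi)(\varphi,f)=\Phi(\varphi,f)$. Thus $1-D_z$ maps $C(V)$ into $C_z(V)$.

Second, $fi^\dagger u$ agrees with $f$ on $V'$, kills $x$, and sends $y$ to $z$. Therefore
\[
\Delta(ui\varphi,fi^\dagger)=\Delta(\varphi,f)+\Lambda z.
\]
It follows that $D_z$ preserves every $C_{z'}(V)$ and kills $C_z(V)$.

Consequently the product $\prod_{z\neq0}(1-D_z)$, taken in any order, maps $C$ into $\widehat I$ and is the identity on $\widehat I$.
\end{proof}

\begin{lemma}\label{lem:hom}
Let $I(L)$ and $I(L')$ be induced of sizes $d$ and $d'$. If $d<d'$, then $\Hom(I(L),I(L'))=0$. If $d=d'$, then $\Hom(I(L),I(L'))=\Hom(L,L')$.
\end{lemma}

\begin{proof}
Let $\theta\colon I(L)\to I(L')$ be a homomorphism. Take $m\in L(V,K)$ and $v\in K$. By Lemma \ref{lem:null}, $u_{v,c}$ fixes the image of $m$ in $I(L)(V\perp H)$. So it also fixes the image of $\theta(m)$, and it permutes the submodules $K'\oplus H$ for which $\theta(m)_{K'}\neq0$. Each of these contains $y$, hence each contains $u_{v,c}(y)=y+v+cx$, and so $v\in K'$.

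Thus $K\subseteq K'$ whenever $\theta(m)_{K'}\neq0$. This is impossible if $d<d'$, and it forces $K'=K$ if $d=d'$.
\end{proof}

For irreducible $\rho$, the lemma shows that $\End(I(A,\rho))=\End(\rho)$ is a division ring, and that $I(A,\rho)$ determines $(A,\rho)$ up to isomorphism.

The modules $E(V,\rho)$ satisfy $\Hom(M,E(V,\rho))=\Hom_{\Aut(V)}(M(V),\rho)$. They are therefore injective, and $\End(E(V,\rho))=\End(\rho)$. Such a module vanishes above the rank of $V$ and has value $\rho$ at $V$. So it is torsion and determines $(V,\rho)$ up to isomorphism.

Let $\mathcal U$ be the class of all modules $E(V,\rho)$ and $I(A,\rho)$ with $\rho$ irreducible.

\begin{theorem}\label{thm:cogen}
Every finitely generated $\C$-module embeds in a finite direct sum of modules in $\mathcal U$. Its injective hull is such a direct sum.
\end{theorem}

\begin{proof}
The torsion part $M_T$ is finite dimensional, so it embeds in the finite sum $\bigoplus_VE(V,M_T(V))$. By injectivity, this embedding extends to a map defined on $M$.

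The quotient $M_F$ embeds in a semi-induced module by Corollary \ref{cor:embed}. By Theorem \ref{thm:inj}, that module is a direct sum of induced modules. Since the groups $\Gamma_A$ are finite, it is a finite direct sum of modules $I(A,\rho)$ with $\rho$ irreducible. The two maps together embed $M$ in a finite direct sum of modules in $\mathcal U$.

The injective hull of $M$ is a direct summand of this sum. The members of $\mathcal U$ have local endomorphism rings, so the last statement follows from the Krull--Schmidt--Azumaya theorem \cite[Section 12]{AF}.
\end{proof}

We can now prove the second main theorem.

\begin{proof}[A proof of Theorem \ref{thm:main}]
(1): We have seen that the members of $\mathcal U$ are indecomposable, injective and pairwise non-isomorphic. Conversely, an indecomposable injective is the hull of any of its nonzero finitely generated submodules. It therefore lies in $\mathcal U$ by Theorem \ref{thm:cogen}.

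(2): Let $A=(V,\beta_V)$ be nondegenerate. By Theorem \ref{thm:pi1} we have $\Gamma_A=\Aut(V)$, and $k[\C(V,-)]=I(A,k\Gamma_A)$. So free modules are injective, and their indecomposable summands are exactly the $I(A,\rho)$ with $A$ nondegenerate. Both assertions follow.

(3): Let $E^0$ be the injective hull of a finitely generated module $M$. Let $d(M)$ be the largest size of a torsion free indecomposable summand of $E^0$, and put $d(M)=0$ if there is none. We claim that $d(E^0/M)<d(M)$ whenever $d(M)>0$.

If not, there is a nonzero map $\theta\colon E^0\to I(A',\rho')$ which kills $M$, where $\rho'$ is irreducible and the target has size at least $d(M)$. The map $\theta$ vanishes on torsion summands, so it is nonzero on some summand $I(A,\rho)$ of $E^0$ with $\rho$ irreducible. By Lemma \ref{lem:hom}, it is an isomorphism on this summand. But the summand meets the essential submodule $M$, which is a contradiction.

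After finitely many steps we are therefore reduced to the case where $M$ is torsion. Let $n$ be the largest rank in which $M$ is nonzero. Then $E^0$ vanishes in rank greater than $n$. In rank $n$, an equivariant complement to $M$ in $E^0$ is a submodule meeting $M$ trivially, so it is zero. Thus $E^0/M$ vanishes in rank at least $n$, and induction on $n$ finishes the proof.
\end{proof}

\begin{remark}\label{rem:ordinary}
Theorem \ref{thm:shift} fails for the ordinary shift $\Sigma M(V)=M(V\perp H)$. Take $\C=\SI(\mathbb F_q)$. Let $P(V)$ be spanned by the pairs $(a,b)$ in $V$ with $\omega(a,b)=1$, and let $P'(V)=k[V\setminus0]$. Let $M$ be the kernel of the surjection $P\to P'$ given by $(a,b)\mapsto a$.

If $\Sigma^nM$ were semi-induced, it would be injective, and $\Sigma^nP\to\Sigma^nP'$ would split. The module $P'$ is the direct summand of $\Sigma^nP'$ spanned by the vectors in $V$, and it is induced of size $q$. The summand of $\Sigma^nP$ lying over it is spanned by the pairs $(a,b)$ with $a\in V$, and it is induced of size $q^2$. By Lemma \ref{lem:hom}, there is no section.
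\end{remark}

\end{document}
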